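\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\title[A short proof of increasing stability]{A short proof of increasing stability for a cubic Schr\"odinger equation on transversally anisotropic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lu and Zhai proved that, on a transversally anisotropic manifold, the linearized Dirichlet-to-Neumann map determines the coefficient of a cubic nonlinearity with a stability that increases with the wavenumber. We give a short proof of their theorem. It uses separated solutions in a single system of polar coordinates, four of which multiply to a Fourier mode. The argument also improves the double logarithmic modulus to a single logarithmic one, and the logarithmic decay in the wavenumber to a power.
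\end{abstract}
\maketitle

\section{Introduction}
This note concerns the determination of the coefficient $c$ in
\begin{equation}\label{main_eq}
\Delta_g u+k^2u-cu^3=0\quad\text{in }M
\end{equation}
from the Dirichlet-to-Neumann (DtN) map. Here $(M,g)$ is a compact oriented Riemannian manifold of dimension $n\geq3$ with smooth boundary. We assume that it is transversally anisotropic,
\[
M\subset\subset\R\times M_0,\qquad g=\dd x_1^2+g_0,
\]
and that $(M_0,g_0)$ is simple. The latter means that $\partial M_0$ is strictly convex and any two points are joined by a unique geodesic, which depends smoothly on them. So that the data are defined, $k^2$ is not a Dirichlet eigenvalue of $-\Delta_g$ on $M$. None of our constants depends on the distance from $k^2$ to the spectrum.

For the linear equation, with $cu$ in place of $cu^3$ and $k=0$, the problem goes back to Calder\'on \cite{Cal}. In Euclidean space, uniqueness is due to Sylvester and Uhlmann \cite{SU} and logarithmic stability to Alessandrini \cite{Ale}. In the present geometry, uniqueness was obtained in \cite{DKSU} and a double logarithmic estimate in \cite{CS}, both through an attenuated geodesic ray transform.

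A cubic term gives access to products of four solutions of the linearized equation. This was used in \cite{FO,LLLS} to prove uniqueness on transversally anisotropic manifolds without inverting a ray transform. Uniqueness at a large wavenumber, on manifolds with no product structure, is studied in \cite{KMSSS}.

The improvement of stability with growing $k$ was established for Euclidean potentials in \cite{Isa}, and for linearized problems in \cite{ILX,LSX}. Lu and Zhai \cite{LZ} proved such a result for \eqref{main_eq} in the geometry above, namely estimate \eqref{LZestimate} below. Their proof, the only one we know, has three main parts: Gaussian beams, a solvability theory on the cylinder $\R\times M_0$, and an asymptotic expansion at the crossing point of two geodesics, uniform in that point.

We need none of these. Our solutions have the form $e^{\ii(\alpha x_1+\beta r)}a(r,\theta)$, where $(r,\theta)$ are fixed polar coordinates on $M_0$ and $\alpha^2+\beta^2=k^2$. When $\beta$ is not real, the equation for the amplitude $a$ is coercive, so the Lax--Milgram lemma turns an explicit approximate solution into an exact one. There is no exponential loss in $\Im\beta$. Four such solutions then give a Fourier coefficient of $c$, up to a known weight, and Parseval's identity finishes the proof.

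The ingredients have the following sources. Phases linear in $(x_1,r)$, and our leading amplitude, come from \cite{DKSU}. The use of a non-real frequency to control the remainder is Isozaki's \cite{Iso}, and was carried to simple manifolds in \cite{BCDKS}. A polynomial resolvent bound is combined with high order quasimodes in \cite{KMSSS}. Our complex vectors are a variant of those in \cite{Cal,ILX}, and products of several exponentials are used for Euclidean power nonlinearities in \cite{LSX}. Shifting a Fourier lattice to avoid small denominators is H\"ahner's device \cite{Hah}. The splitting into low and high frequencies is as in \cite{Ale}.

As in \cite{LZ}, the data are one of two linearizations of the DtN map. For $f\in C^2(\partial M)$, let $v_f$ be the solution of
\begin{equation}\label{helmholtz}
(\Delta_g+k^2)v=0\quad\text{in }M
\end{equation}
with boundary value $f$. For $F\in L^2(M)$, let $GF\in H^2(M)\cap H^1_0(M)$ solve $(\Delta_g+k^2)GF=F$. Each $v_f$ is bounded, so the following definitions make sense for $c\in L^2(M)$.

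\medskip
\noindent\textbf{Multilinearization.} Prescribe $u=s_1f_1+s_2f_2+s_3f_3$ on $\partial M$ and apply $\partial_{s_1}\partial_{s_2}\partial_{s_3}$ to \eqref{main_eq} at $s=0$. This leads to the trilinear map
\[
D_0^3\Lambda_c(f_1,f_2,f_3)=\partial_\nu G(6c\,v_{f_1}v_{f_2}v_{f_3})\big|_{\partial M}.
\]

\noindent\textbf{Linearization with respect to $c$.} Keeping the term of first order in $c$ leads to the cubic map
\[
\Lambda_c'(f)=\partial_\nu G(c\,v_f^3)\big|_{\partial M}.
\]

Functions are complex-valued. Restricting to real boundary values would only change constants, by trilinearity. The problem is:

\medskip
\textbf{Bound $\|c\|_{L^2(M)}$ by the size of $D_0^3\Lambda_c$ or of $\Lambda_c'$, uniformly in $k$.}
\medskip

Section \ref{CGO} constructs the special solutions. The theorems are stated and proved in Section \ref{proof}.

\section{Complex geometrical optics solutions}\label{CGO}
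We first fix coordinates. Enlarging $M_0$ slightly if necessary, we have $M\subset\R\times M_0^{\mathrm{int}}$. Choose $o\in\partial M_0$. On a simple manifold, $\exp_o$ is a diffeomorphism from its domain onto $M_0$ (for both facts see \cite[Section 3.8]{PSU}). The strictly inward directions at $o$ form an open hemisphere, which we identify with a ball in $\R^{n-2}$. Polar coordinates $(r,\theta)$ centered at $o$ therefore identify $M_0^{\mathrm{int}}$ with an open set $U\subset\R^{n-1}$, and the Gauss lemma gives $g_0=\dd r^2+h(r,\theta)$, with $h$ a metric in the $\theta$ variables.

Replace $h$ by $\chi h+(1-\chi)I$, where $\chi\in C_c^\infty(U;[0,1])$ equals $1$ near the projection of $M$. From now on, then, $M$ is a compact smooth domain in $\R^n$, and
\begin{equation}\label{metric}
g=\dd x_1^2+g_0,\qquad g_0=\dd r^2+h(r,\theta)\quad\text{on all of }\R^{n-1}.
\end{equation}
We write
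\[
x=(y,\theta),\qquad y=(x_1,r),\qquad d=\max_M|y|,\qquad J=(\det h)^{1/2},
\]
so that $\dd V_g=J\,\dd x$. Let $\Omega\subset\R^{n-1}$ be an open ball centered at the origin which contains the projection of $M$.

Since $|\nabla r|=1$ and $\Delta_{g_0}r=J^{-1}\partial_rJ$, we have for $\beta\in\mathbb C$
\begin{equation}\label{conj}
P_\beta:=e^{-\ii\beta r}(\Delta_{g_0}+\beta^2)e^{\ii\beta r}=\Delta_{g_0}+\ii\beta T,
\qquad Ta:=2J^{-1/2}\partial_r(J^{1/2}a).
\end{equation}

\begin{lemma}\label{solve}
Let $\beta\in\mathbb C\setminus\R$ and $F\in C^\infty(\overline\Omega)$. There is $\psi\in C^\infty(\overline\Omega)$ with $P_\beta\psi=F$ such that, for every integer $m\geq1$,
\[
\|\psi\|_{H^m(\Omega)}\leq C_m\frac{(1+|\beta|)^m}{|\Im\beta|}\|F\|_{H^m(\Omega)},
\]
where $C_m$ is independent of $\beta$ and $F$.
\end{lemma}
\begin{proof}
Let $(\cdot,\cdot)$ be the inner product of $L^2(\Omega,J\,\dd r\,\dd\theta)$. On $H_0^1(\Omega)$, the form of $-P_\beta$ is
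\[
B(\psi,\varphi)=(\nabla\psi,\nabla\varphi)-\ii\beta(T\psi,\varphi).
\]
By \eqref{conj}, $T$ is skew-symmetric on $H_0^1(\Omega)$, so $\ii(T\psi,\psi)$ is real. Hence
\[
\Im\big(\overline\beta B(\psi,\psi)\big)=-\Im\beta\,\|\nabla\psi\|^2,
\qquad\text{and so}\qquad
|B(\psi,\psi)|\geq\frac{|\Im\beta|}{|\beta|}\|\nabla\psi\|^2 .
\]
The Poincar\'e inequality and the Lax--Milgram lemma give a solution $\psi\in H_0^1(\Omega)$ satisfying the estimate for $m=1$. Regularity for the Dirichlet problem $\Delta_{g_0}\psi=F-\ii\beta T\psi$ gives
\[
\|\psi\|_{H^{m+1}}\leq C_m\big(\|F\|_{H^{m-1}}+|\beta|\,\|\psi\|_{H^m}\big),
\]
and the claim follows by induction, since $|\Im\beta|\leq1+|\beta|$.
\end{proof}

The next proposition provides all the solutions we need. The dot product on $\mathbb C^2$ is bilinear.

\begin{proposition}\label{prop}
Fix $\kappa>0$ and let $1\leq R\leq\omega^{1/4}$. Suppose that $\zeta=(\alpha,\beta)\in\mathbb C^2$ and $\mu\in\R^{n-2}$ satisfy
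\begin{equation}\label{hyp}
\zeta\cdot\zeta=k^2,\quad|\zeta|\leq2\omega,\quad|\beta|\geq\frac{\kappa\omega}{R},\quad|\Im\beta|\geq\frac{\kappa}{R},\quad|\mu|\leq R.
\end{equation}
Then \eqref{helmholtz} has a smooth solution
\[
v=e^{\ii\zeta\cdot y}\big(J^{-1/2}e^{\ii\mu\cdot\theta}+\rho\big),\qquad\|\rho\|_{L^\infty(M)}\leq CR^3/\omega,
\]
with
\[
\|v\|_{L^\infty(M)}\leq Ce^{d|\Im\zeta|},\qquad\|v\|_{C^2(M)}\leq C\omega^2e^{d|\Im\zeta|}.
\]
The constant $C$ depends only on $\kappa$ and the geometry.
\end{proposition}
\begin{proof}
By \eqref{conj}, $v=e^{\ii\zeta\cdot y}a(r,\theta)$ solves \eqref{helmholtz} whenever $P_\beta a=0$ in $\Omega$. Define
\[
a_0=J^{-1/2}e^{\ii\mu\cdot\theta},\qquad
a_{j+1}=\frac{\ii}{2}J^{-1/2}\int_0^r(J^{1/2}\Delta_{g_0}a_j)(r',\theta)\,\dd r'.
\]
Then $Ta_0=0$ and $\ii Ta_{j+1}=-\Delta_{g_0}a_j$, so
\[
P_\beta\sum_{j=0}^N\beta^{-j}a_j=\beta^{-N}\Delta_{g_0}a_N .
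\]
Each step of the recursion costs two derivatives, and the segment of integration stays in the ball $\overline\Omega$. Thus $\|a_j\|_{C^\ell(\overline\Omega)}\leq C_{j,\ell}R^{2j+\ell}$. With $t=R^3/\omega\leq\omega^{-1/4}$, the lower bound on $|\beta|$ gives
\begin{equation}\label{aj}
\|\beta^{-j}a_j\|_{C^\ell(\overline\Omega)}\leq C_{j,\ell}R^\ell t^j .
\end{equation}

Take $m=n+1$, so that $H^m(\Omega)\subset C^2(\overline\Omega)$, and $N=4(2m+3)+1$. Let $\psi$ be the solution of $P_\beta\psi=-\beta^{-N}\Delta_{g_0}a_N$ from Lemma \ref{solve}. By \eqref{hyp} and \eqref{aj},
\[
\|\psi\|_{C^2(\overline\Omega)}\leq C\omega^mR\cdot R^{m+2}t^N\leq C\omega^{2m+3}t^N\leq Ct.
\]
Put $\rho=\sum_{j=1}^N\beta^{-j}a_j+\psi$. Then $P_\beta(a_0+\rho)=0$, and $\|\rho\|_{C^\ell(\overline\Omega)}\leq CR^\ell t$ for $\ell\leq2$. The bounds on $v$ follow, because $|e^{\ii\zeta\cdot y}|\leq e^{d|\Im\zeta|}$ on $M$ and each derivative costs at most a factor $C\omega$.
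\end{proof}

\section{Proof of the main result}\label{proof}
Polarization of the cube expresses one linearization through the other, as observed in \cite{LZ}:
\begin{equation}\label{relation}
D_0^3\Lambda_c(f_1,f_2,f_3)=\Lambda_c'(f_1+f_2+f_3)-\sum_{i<j}\Lambda_c'(f_i+f_j)+\sum_i\Lambda_c'(f_i).
\end{equation}
It is therefore enough to work with $D_0^3\Lambda_c$. Below, $C$ and the constants implicit in $\lesssim$ depend only on the geometry and on $\mathcal M$. We set
\[
\delta=\frac{2}{n+8}<\frac14 .
\]

\begin{theorem}\label{maintheorem}
Let $k>1$ and $\|c\|_{H^1(M)}\leq\mathcal M$. Suppose that
\[
\epsilon=\sup_{\|f_j\|_{C^2(\partial M)}\leq1}\|D_0^3\Lambda_c(f_1,f_2,f_3)\|_{L^{4/3}(\partial M)}<1,
\]
and put $E=-\log\epsilon$. Then
\begin{equation}\label{strong}
\|c\|_{L^2(M)}\lesssim k^7\epsilon+(k+E)^{-\delta}.
\end{equation}
In particular,
\begin{equation}\label{LZestimate}
\begin{split}
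\|c\|_{L^2(M)}^2\lesssim{}&k^{12+\frac{3n}4}(\log k)\epsilon^2+E^{12+\frac{3n}4}|\log E|\,\epsilon\\
&+\frac{|\log E|}{(E^2+k^2)^{1/4}}+\frac1{(\log E)^2+(\log k)^2}.
\end{split}
\end{equation}
For $\epsilon=0$, the conclusion is that $c=0$.
\end{theorem}

\begin{remark}
Estimate \eqref{LZestimate} is \cite[Theorem 1]{LZ}. It is printed there with $\log E$ in place of $|\log E|$, which is the same for $\epsilon\leq e^{-1}$. The absolute values are needed to cover all $\epsilon<1$, since without them the right side tends to $-\infty$ as $\epsilon\to1$. We do not assume that $c$ is bounded or that it vanishes on $\partial M$.
\end{remark}

\begin{theorem}\label{second}
Theorem \ref{maintheorem} remains true with
\[
\epsilon=\sup_{\|f\|_{C^2(\partial M)}\leq1}\|\Lambda_c'(f)\|_{L^{4/3}(\partial M)}.
\]
\end{theorem}

Let $v_1,\dots,v_4$ be smooth solutions of \eqref{helmholtz} with boundary values $f_1,\dots,f_4$. Green's formula for $G(6cv_1v_2v_3)$ and $v_4$ reads
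\[
6\int_Mc\,v_1v_2v_3v_4\,\dd V_g=\int_{\partial M}D_0^3\Lambda_c(f_1,f_2,f_3)\,f_4\,\dd S_g .
\]
By H\"older's inequality,
\begin{equation}\label{ineq}
\Big|\int_Mc\,v_1v_2v_3v_4\,\dd V_g\Big|\lesssim\epsilon\,\|v_4\|_{L^\infty(M)}\prod_{j=1}^3\|v_j\|_{C^2(M)}.
\end{equation}
By \eqref{relation} and the homogeneity of $\Lambda_c'$, the $\epsilon$ of Theorem \ref{maintheorem} is at most $27+3\cdot8+3=54$ times that of Theorem \ref{second}. So \eqref{ineq} holds with either definition. The data enter the proof only through \eqref{ineq}, and both theorems are proved at once.

\subsection{Choice of four solutions}
Fix $L\geq\sqrt n$ such that $M$ lies in the open cube $Q=(-\pi L,\pi L)^n$, and let
\[
\Gamma=L^{-1}\big(\mathbb Z+\tfrac12\big)^n .
\]
The functions $e^{\ii\xi\cdot x}$, $\xi\in\Gamma$, form an orthogonal basis of $L^2(Q)$. Every component of every $\xi\in\Gamma$ has modulus at least $1/(2L)$. For a parameter $\tau\geq1$, put
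\[
\omega=\sqrt{k^2+\tau^2},\qquad R=\omega^\delta .
\]
Assume for now that $\omega\geq4L^2$. Then $2LR^2\leq\omega$, since $R^2\leq\omega^{1/2}$.

Let $\xi=(\eta,\mu)\in\Gamma$, with $\eta\in\R^2$, $\mu\in\R^{n-2}$ and $|\xi|\leq R$. Write $(p_1,p_2)^\perp=(-p_2,p_1)$, and define
\[
p_\pm=\frac\eta4\pm\Big(\omega^2-\frac{|\eta|^2}{16}\Big)^{1/2}\frac{\eta^\perp}{|\eta|}.
\]
Then $|p_\pm|=\omega$ and $p_++p_-=\eta/2$. Both components of $\eta^\perp/|\eta|$ have modulus at least $1/(2LR)$. Hence both components of $p_\pm$ have modulus at least
\begin{equation}\label{components}
\frac\omega2\cdot\frac1{2LR}-\frac R4\geq\frac\omega{8LR}.
\end{equation}
Let $\zeta_1,\dots,\zeta_4$ be the four vectors
\[
\zeta=p\pm\ii\frac\tau\omega\,p^\perp,\qquad p\in\{p_+,p_-\}.
\]
They satisfy
\[
\zeta_j\cdot\zeta_j=\omega^2-\tau^2=k^2,\qquad|\Im\zeta_j|=\tau,\qquad|\zeta_j|\leq2\omega,\qquad\sum_{j=1}^4\zeta_j=\eta .
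\]
The second component of $\zeta$ is $\beta=p_2\pm\ii\tau p_1/\omega$. So \eqref{components} and $\tau\geq1$ give the lower bounds in \eqref{hyp}, with $\kappa=1/(8L)$.

Let $v_1,\dots,v_4$ be the solutions given by Proposition \ref{prop} for the pairs $(\zeta_1,\mu)$, $(\zeta_2,0)$, $(\zeta_3,0)$, $(\zeta_4,0)$. Their product is
\[
v_1v_2v_3v_4=e^{\ii\xi\cdot x}\big(J^{-2}+O(R^3/\omega)\big)\quad\text{uniformly on }M.
\]
Put $q=c/J$ and $\hat q(\xi)=\int_Mq\,e^{\ii\xi\cdot x}\,\dd x$. Since $\dd V_g=J\,\dd x$ and $\|c\|_{L^1(M)}\lesssim1$, inequality \eqref{ineq} becomes
\begin{equation}\label{fourier}
|\hat q(\xi)|\lesssim\omega^6e^{4d\tau}\epsilon+R^3/\omega,\qquad\xi\in\Gamma,\ |\xi|\leq R.
\end{equation}

\subsection{Proof of Theorems \ref{maintheorem} and \ref{second}}
The extension $q_0$ of $q$ by zero need not lie in $H^1(Q)$, so we pair it with one that does. Reflection in $\partial M$ and a cutoff give an extension $\tilde q\in H_0^1(Q)$ with
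\[
\|\tilde q\|_{L^2(Q)}\lesssim\|q\|_{L^2(M)},\qquad\|\tilde q\|_{H^1(Q)}\lesssim\|q\|_{H^1(M)}\lesssim1.
\]
Let $\Pi$ be the orthogonal projection in $L^2(Q)$ onto the span of the $O(R^n)$ functions $e^{\ii\xi\cdot x}$ with $\xi\in\Gamma$ and $|\xi|\leq R$. Parseval's identity gives
\[
\|\Pi q_0\|_{L^2(Q)}\lesssim R^{n/2}\max_{\xi\in\Gamma,\,|\xi|\leq R}|\hat q(\xi)|,\qquad
\|(1-\Pi)\tilde q\|_{L^2(Q)}\lesssim R^{-1}.
\]
With inner products and norms in $L^2(Q)$, we have
\[
\|q_0\|^2=(q_0,\tilde q)=(\Pi q_0,\tilde q)+(q_0,(1-\Pi)\tilde q)\lesssim\|q_0\|\big(\|\Pi q_0\|+R^{-1}\big).
\]
Together with \eqref{fourier}, this yields
\[
\|c\|_{L^2(M)}\lesssim R^{n/2}\omega^6e^{4d\tau}\epsilon+R^{n/2+3}\omega^{-1}+R^{-1}.
\]
Our choice of $\delta$ means that $R^{n/2+4}=\omega$. Therefore
\begin{equation}\label{key}
\|c\|_{L^2(M)}\lesssim\omega^7e^{4d\tau}\epsilon+\omega^{-\delta}\qquad\text{for all }\tau\geq1.
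\end{equation}
Here we have dropped the assumption $\omega\geq4L^2$, because for smaller $\omega$ the estimate follows from $\|c\|_{L^2(M)}\leq\mathcal M$. If $\epsilon=0$, let $\tau\to\infty$ to get $c=0$. Otherwise there are two cases.

\medskip
\noindent\textbf{Case 1}: $k\geq E$. Take $\tau=1$. Then $\omega$ is comparable to both $k$ and $k+E$, and \eqref{key} gives \eqref{strong}.

\medskip
\noindent\textbf{Case 2}: $k<E$. Take $\tau=1+E/(8d)$. Then $\omega$ is comparable to both $E$ and $k+E$, and
\[
\omega^7e^{4d\tau}\epsilon\lesssim E^7e^{-E/2}\lesssim(k+E)^{-\delta}.
\]
Again \eqref{key} gives \eqref{strong}.

\medskip
It remains to deduce \eqref{LZestimate}. Suppose that $E\geq1$, and square \eqref{strong}. The term $(k+E)^{-2\delta}$ is controlled by the last term of \eqref{LZestimate}, since
\[
(\log E)^2+(\log k)^2\leq2\log^2(k+E)\lesssim(k+E)^{2\delta}.
\]
If $k\geq2$, then $k^{14}\epsilon^2$ is controlled by the first term of \eqref{LZestimate}, because $14\leq12+3n/4$. If $k<2$, then $k^{14}\epsilon^2\lesssim e^{-2E}\lesssim(k+E)^{-2\delta}$.

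Finally, if $E<1$, the right side of \eqref{LZestimate} is bounded below by a positive constant: use its first term for $k\geq2$, and the sum of its last two terms for $k<2$. The estimate then follows from $\|c\|_{L^2(M)}\leq\mathcal M$. \qed

\begin{remark}
Simplicity of $M_0$ was used only to obtain the coordinates \eqref{metric}. Both theorems therefore hold on every compact smooth domain in $\R^n$ carrying a metric of that form.
\end{remark}

\end{document}
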